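\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\Hess}{\mathcal H}

\title{An $O((\log n\log\log n)^3)$-Approximation\\ for Packing Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ convex polyhedra in $\R^3$, we want to translate them, without overlap, into an axis-parallel box of the least possible volume. Aamand, Abrahamsen, and Bartlmae recently gave an $n^{o(1)}$-approximation based on the Kakeya theorem of Wang and Zahl. Two tube estimates of OpenAI improve their ratio to $O(\log^{69}n)$ and $O(\log^7n)$.

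We give a deterministic polynomial-time algorithm with ratio $O((\log n\log\log n)^3)$. It packs objects of different widths together, and its analysis handles all widths, heights, and scales at the cost of a single logarithm. The tube estimate we need is proved here from Alesker's 2003 existence theorem for the quaternionic Monge--Amp\`ere equation, so the guarantee does not depend on any of the recent Kakeya or local smoothing theorems.

The same ratio follows for bin packing and strip packing when the widths of the objects are bounded away from those of the container.
\end{abstract}

\section{Introduction}

The input to our problem consists of $n$ full-dimensional convex polyhedra $K_1,\dots,K_n\subset\R^3$, given by their rational vertices. A \emph{packing} translates them so that their interiors are pairwise disjoint. We write $\OPT$ for the least volume of an axis-parallel box that contains a packing. The problem models situations in which orientations are fixed in advance, as is common in additive manufacturing; see~\cite{AAB} for applications and further literature.

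\paragraph{Results.}
The first approximation guarantee for general convex polyhedra is due to Aamand, Abrahamsen, and Bartlmae~\cite{AAB}. Their ratio is $n^{o(1)}$ by the theorem of Wang and Zahl~\cite{WZ}. It becomes $O(\log^{69}n)$ with a formally verified tube estimate of OpenAI, and $O(\log^7n)$ with the Kakeya maximal estimate in~\cite{OpenAI}, which is also derived in~\cite{Lu}. We improve all three bounds.

\begin{theorem}\label{thm:main}
Translational packing of $n$ convex polyhedra in $\R^3$ into a minimum-volume axis-parallel box has a deterministic polynomial-time $O((\log n\log\log n)^3)$-approximation algorithm.
\end{theorem}

A reduction from~\cite{AAB} transfers the result to containers of fixed size.

\begin{corollary}\label{cor:bin}
Let $0<\delta<1$ and $\alpha=(\log n\log\log n)^3$. For convex polyhedra with all coordinate widths at most $1-\delta$, translational packing into the fewest unit cubes can be approximated within $O(\alpha/\delta^3)$ in polynomial time. Packing into a strip $[0,1]^2\times[0,H]$ of minimum height can be approximated within $O(\alpha/\delta^2)$.
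\end{corollary}

We do not settle whether a constant ratio is possible.

\paragraph{Previous techniques.}
In the plane, sorting convex polygons of similar height by slope gives a constant ratio~\cite{ABK}. In space, constant ratios are known for axis-parallel cuboids and for convex polyhedra that may be rotated~\cite{AS}. These results compare the packing with the total volume and the extents of the objects. For flat objects with fixed orientations this comparison is too weak. Alt, Cabello, Cheong, Park, and Seiferth~\cite{ACCPS} obtain a constant ratio for unit disks by using the length of a Hamiltonian path instead.

The algorithm of~\cite{AAB} rounds the polyhedra to parallelepipeds and separates them into $O(\log^2n)$ types by width and height. Each type is stacked along minimum spanning trees. The analysis splits the tree weight into $O(\log n)$ scales. At each scale it thickens the objects, separates them into slope groups, and applies a Kakeya estimate to every group. A tube estimate that loses a factor $\kappa$ therefore gives the ratio $O(\kappa\log^3n)$. We reduce the factor $\log^3n$ to $\log n\,(\log\log n)^3$, and we prove the required estimate with $\kappa=O(\log^2n)$. Table~\ref{tab} shows the effect of each change.

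\begin{table}[h]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Tube estimate & Analysis of~\cite{AAB} & This paper\\
\midrule
Loss $\log^4$ \cite{OpenAI,Lu} & $O(\log^7n)$ & $O(\log^5n\,(\log\log n)^3)$\\
Loss $\log^2$ (Theorem~\ref{thm:tubes}) & $O(\log^5n)$ & $O(\log^3n\,(\log\log n)^3)$\\
\bottomrule
\end{tabular}
\caption{Approximation ratios. The upper left entry is the previous best.}\label{tab}
\end{table}

\subsection{The Kakeya volume estimate}

We use a version of the estimate in which the segments may have different lengths. This lets us sum over all object heights without a loss.

\begin{theorem}\label{thm:tubes}
Let $0<\delta\le1/2$, and let $E\subseteq[-2,2]^3$ and $\ell\colon[-2,2]^2\to[0,\infty)$ be measurable. Suppose that, whenever $\ell(v,q)>0$, the set $E$ contains the open $\delta$-neighbourhood of a segment that is parallel to $(v,q,1)$ and has $z$-extent $\ell(v,q)$. Then, for an absolute constant $C$,
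\[
\int\ell(v,q)^3\,dv\,dq\le C\log^2(1/\delta)\vol(E).
\]
\end{theorem}

With $\log^4$ in place of $\log^2$, this follows by applying the maximal estimate of~\cite{OpenAI,Lu} to $\mathbf 1_E$. Known constructions of Kakeya sets show that the exponent $2$ cannot be lowered~\cite{Altaf}. The idea of proving such estimates with quaternions and a fully nonlinear elliptic equation comes from OpenAI's work on local smoothing~\cite{OpenAI}; see also X.~Wang's exposition~\cite{XWang}. Appendix~\ref{app} applies this idea directly to segments. We include that proof to keep the paper self-contained and claim no priority for the inequality.

\subsection{Discussion of the techniques}

We enclose the polyhedra in parallelepipeds called \emph{planks}. A plank has a \emph{direction}, given by its long edge, and a \emph{slope}, which describes how it is turned about that edge. For every dyadic interval of slopes, we measure the set of directions used by planks with slopes in that interval. A weighted sum of these measures, the \emph{direction cost} $S$, takes the place of the spanning-tree weight. A direction is counted once even if planks of many widths use it.

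\paragraph{Upper bound.}
The algorithm passes from fine to coarse slope intervals and merges similar planks into bundles. To pay for a direction only once, it has to move narrow bundles into wider ones. Each such move wastes some space, and there are $\Theta(\log n)$ widths. We choose the widths so that a plank is moved only $O(\log\log n)$ times, while only $O(\log\log n)$ widths are in use for any one direction. Each move loses a factor $1+O(1/\log\log n)$ and an additive term that can be charged to $S$.

\paragraph{Lower bound.}
As in~\cite{AAB}, we thicken the planks of an optimal packing and group them by slope. When the widths differ, the groups need not be disjoint, because narrow planks of any slope can lie in the gaps between wide ones. We show that a point nevertheless lies in only $O(\log n)$ groups, counted over all scales together. Theorem~\ref{thm:tubes} then gives $S=O(\log^3n)$ for planks that can be packed in the unit cube.

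\section{Packing planks}\label{sec:alg}

A \emph{plank} is a translate of
\[
\{(x,y,z):\ 0\le z\le c,\quad 0\le y-qz\le b,\quad 0\le x-vz-s(y-qz)\le a\}.
\]
Its edges are $(a,0,0)$, $b(s,1,0)$, and $c(v,q,1)$, and its volume is $abc$. We call $a$ the \emph{thickness}, $b$ the \emph{width}, $c$ the \emph{height}, $s$ the \emph{slope}, and $(v,q)$ the \emph{direction}. The plank is \emph{normalized} if $b$ and $c$ are powers of two and
\[
0<a\le b\le c\le1,\qquad |s|,|v|,|q|\le1.
\]
In this section and the next, $P_1,\dots,P_n$ are normalized planks. Put
\[
L=\max\{4,\lceil\log_2n\rceil\},\qquad N=2^L,\qquad h=\lfloor\log_2(L+1)\rfloor.
\]
Plank $i$ is \emph{wide} if $b_i\ge1/N$. Otherwise it is a \emph{needle}.

A \emph{level} is a number $\theta\in\{1/N,2/N,4/N,\dots,1\}$. A \emph{slope interval} of level $\theta$ is an interval $I=[k\theta,(k+1)\theta)$, $k\in\mathbb Z$, that meets $[-1,1]$. Its left endpoint $s_I$ satisfies $|s_I|\le1$. Given $I$, we use the coordinates $(t,q)$ with $t=v-s_Iq$ in the plane of directions. This change of coordinates preserves area. For a wide plank $i$ with $s_i\in I$, write $t_i=v_i-s_Iq_i$ and
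\[
R_i^I=\{(t,q):\ |t-t_i|\le3\theta b_i/c_i,\quad |q-q_i|\le b_i/c_i\}.
\]
Let $\Omega_{I,c}$ be the union of the $R_i^I$ over the wide planks with $s_i\in I$ and $c_i=c$. The \emph{direction cost} is
\[
S=\sum_I\sum_c c^3\area(\Omega_{I,c}),
\]
where $I$ runs over the slope intervals of all levels. The goal of this section is the following bound.

\begin{theorem}\label{thm:upper}
In polynomial time, $P_1,\dots,P_n$ can be packed into
$O\bigl(h^3S+h\sum_i\vol(P_i)+h\bigr)$ axis-parallel cubes of side $4$.
\end{theorem}

\subsection{Repacking rods}

The basic operation combines packings of many widths with little waste. It uses the slope ordering of~\cite{ABK} in two coordinates alternately, in the manner of a $k$-d tree~\cite{Bentley}.

\begin{lemma}\label{lem:rods}
Let $0<\gamma\le1$. For $k=1,\dots,m$, suppose that some planks are packed in the \emph{rod}
\[
\{0\le z\le1,\quad 0\le x-t_kz\le a_k,\quad 0\le y-q_kz\le w_k\},
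\]
where $w_k\le1$ is a power of two and $x-t_kz$ varies by at most $7w_k$ on each of these planks. Put
\[
H=\Bigl\lceil\sum_k\bigl((1+\gamma)a_kw_k+2^{16}w_k^2/\gamma\bigr)\Bigr\rceil.
\]
In polynomial time, all the planks can be packed together so that those from rod $k$ lie in
\[
\{0\le z\le1,\quad 0\le x-t_kz\le H,\quad 0\le y-q_kz\le1\}.
\]
\end{lemma}

\begin{proof}
Give rod $k$ the weight $M_k=(1+\gamma)a_kw_k+2^{16}w_k^2/\gamma$, and increase $M_1$ so that the weights sum to $H$. Order the rods once by $t_k$ and once by $q_k$, breaking ties by index.

\emph{Dividing the base.}
Cut $[0,H]\times[0,1]$ into $H$ unit squares. Distribute the weight over them from left to right in $t$-order, so that each square receives weight $1$. The weight of a rod may be split. A square is \emph{pure} if all its weight comes from one rod, and \emph{mixed} otherwise. Subdivide every mixed square of side larger than $\min_kw_k$ as follows. First halve it by a line $y=\text{const}$ and give the first half of its weight, in $q$-order, to the part with smaller $y$. Then halve both parts by a line $x=\text{const}$, using the $t$-order. Continue recursively. The weight of every square equals its area.

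Any two squares with disjoint interiors are separated by one of these cuts. If the cut is a line $x=\text{const}$, then every rod with weight in the left square precedes or equals, in $t$-order, every rod with weight in the right square. The analogous statement holds for cuts $y=\text{const}$ and the $q$-order.

We claim that rod $k$ has weight in at most four mixed squares of any given size. In each such square choose another rod with weight there, and record whether it comes before or after $k$ in each of the two orders. Rod $k$ is present on both sides of the cut separating two of these squares. In the order belonging to that cut, one chosen rod therefore precedes $k$ and the other follows it. So the records are distinct, and there are only four possible records.

It follows that the pure squares of rod $k$ with side at least $w_k$ have total area at least $M_k-4w_k^2$, and that at most $16$ of them have any given side $r<1$. Its pure unit squares are consecutive, and we join them into one rectangle. A resulting rectangle of $y$-extent $r$ has $r^2\le M_k$, so the $y$-extents of all these rectangles sum to at most $32\sqrt{M_k}$.

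\emph{Filling the rectangles.}
Cut the rectangles of rod $k$ into \emph{rows} of $y$-extent $w_k$. There are at most $32\sqrt{M_k}/w_k$ rows. Their lengths $H_1,H_2,\dots$ satisfy
\[
w_k\sum_j(H_j-7w_k)\ge M_k-4w_k^2-224w_k\sqrt{M_k}
\ge\Bigl(1-\frac\gamma2\Bigr)M_k-\frac{25092\,w_k^2}{\gamma}\ge a_kw_k.
\]
Here we used $224w\sqrt M\le\gamma M/2+25088w^2/\gamma$ and $(1-\gamma/2)(1+\gamma)\ge1$.

Over each row erect the prism with edge $(t_k,q_k,1)$. Sort the planks of rod $k$ by their \emph{key}, the minimum of $x-t_kz$ on the plank. Go through the rows of length $H_j\ge7w_k$. For each, take the first unplaced plank and all later planks whose key exceeds its key by at most $H_j-7w_k$. One common horizontal translation moves these planks into the prism. The first unplaced key then increases by more than $H_j-7w_k$. Since the keys lie in $[0,a_k]$, the inequality above shows that all planks are placed.

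Prisms of the same rod are parallel and have non-overlapping bases. The bases of prisms of different rods are separated by a cut, and by the ordering property the prisms stay separated in that coordinate as $z$ increases. So we obtain a packing with the stated containment. There are at most $4m$ mixed squares of each size, the pure unit squares need not be listed individually, and every row that is used receives a plank. The running time is therefore polynomial.
\end{proof}

\subsection{Bundles and their widths}

Planks of different heights are handled separately. Fix a height $c$ and scale space by $1/c$, which preserves slopes and directions. Until the end of Section~\ref{sec:merge}, we consider only the wide planks of this height, and $a_i,b_i$ denote their scaled dimensions. Their widths have the form $b=2^{1-e}$ with $1\le e\le L+1$. From now on, $\gamma$ is the largest power of two with $\gamma\le1/(h+1)$.

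The \emph{rank} $r(b)\in\{0,\dots,h\}$ of $b=2^{1-e}$ is the number of trailing zeros in the binary expansion of $e$. Between two widths of equal rank there is one of larger rank. Hence every nonempty range of widths has a unique member of maximum rank, a fact familiar from range-query data structures.

Let $I$ be a slope interval of level $\theta$. A \emph{$b$-cell} is a rectangle
\[
[k\theta b,(k+1)\theta b)\times[k'b,(k'+1)b),\qquad k,k'\in\mathbb Z,
\]
in the $(t,q)$-plane. Any two cells for $I$ are nested or disjoint. If $s_i\in I$, the $b$-cell of plank $i$ is the one containing $(t_i,q_i)$.

Plank $j$ \emph{supports} plank $i$ at level $\theta$ if $s_i$ and $s_j$ lie in the same slope interval of that level and the $b_j$-cell of $i$ is the $b_j$-cell of $j$, shifted by at most two cells in the $t$-direction. Every plank supports itself. Let $b_i^*(\theta)$ be the largest width of a plank that supports $i$. The \emph{target width} $\hat b_i(\theta)$ is the width of maximum rank in $[b_i,b_i^*(\theta)]$, and the \emph{target cell} of $i$ is its $\hat b_i(\theta)$-cell.

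\begin{lemma}\label{lem:target}
\begin{enumerate}[(i)]
\item In the sequence $b_i,\hat b_i(1/N),\hat b_i(2/N),\dots,\hat b_i(1)$, every change increases both the width and the rank.
\item For every slope interval $I$, the distinct target cells of the planks with $s_i\in I$ have total area at most $(h+1)\area(\Omega_{I,c})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $j$ supports $i$ at level $\theta<1$. Then $|q_i-q_j|<b_j$ and $|t_i-t_j|<3\theta b_j$. Passing to level $2\theta$ changes $s_I$ by at most $\theta$, so the new $t$-coordinates differ by less than $4\theta b_j$. This is the length of two new cells, and the $q$-intervals are unchanged, so $j$ still supports $i$. The range $[b_i,b_i^*(\theta)]$ thus only grows at its upper end. Its member of maximum rank can only be replaced by a larger width of larger rank.

(ii) Let $j$ be a widest plank supporting $i$. The target cell of $i$ lies in the $b_j$-cell of $i$, which lies in $R_j^I\subseteq\Omega_{I,c}$. It remains to show that distinct target cells of equal rank are disjoint. If not, the target cell of some plank $i'$, of width $b'$, lies in the target cell of some plank $i$, of width $b>b'$, and $r(b)=r(b')$. With $j$ as above we have $b_j\ge b$, so $i$ and $i'$ have the same $b_j$-cell. Thus $j$ supports $i'$, and $b\in[b_{i'},b_{i'}^*(\theta)]$. This contradicts the uniqueness of the maximum rank in that range.
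\end{proof}

A \emph{bundle} has a \emph{leader} $i$, a width $b$, a slope $s$, and a thickness $a$. It is a packing of some planks in the region
\begin{equation}\label{eq:bundle}
0\le z\le1,\qquad 0\le y-\bar qz\le\bigl(1+(r(b)+1)\gamma\bigr)b,\qquad 0\le\varphi\le a,
\end{equation}
where $\bar q=\gamma b\lfloor q_i/(\gamma b)\rfloor$ and $\varphi=x-v_iz-s(y-q_iz)$. Its \emph{mass} is $ab$. Its \emph{grain} is the largest variation of $\varphi$ on a single one of its planks. Plank $i$ on its own is a bundle with leader $i$, width $b_i$, slope $s_i$, and thickness and grain $a_i$.

In~\eqref{eq:bundle} we have $0\le y-\bar qz\le2b$, so $y-q_iz$ varies by at most $3b$. We may therefore \emph{retilt} a bundle, replacing $s$ by another slope $s'$. After a translation along the $x$-axis, this increases its thickness and its grain by at most $3|s-s'|b$.

\subsection{The algorithm}\label{sec:merge}

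We start with no bundles and perform the following steps for $\theta=1/N,2/N,4/N,\dots,1$.
\begin{enumerate}[(1)]
\item \emph{Insert.} Every plank with $a_i\le\theta b_i$ that has not yet been inserted becomes a bundle of its own.
\item \emph{Retilt.} Give every bundle the slope $s_I$, where $I$ is the slope interval of level $\theta$ that contains the slope of its leader.
\item \emph{Merge.} Put two bundles in the same group if their leaders have the same interval $I$, the same target width $b$, the same target cell, and the same value of $\lfloor q_i/(\gamma b)\rfloor$. Replace each group by one bundle of width $b$, using Lemma~\ref{lem:merge}.
\end{enumerate}
Since $a_i\le b_i$, every plank is eventually inserted.

We maintain that a bundle of width $b$ has grain at most $8\theta b$ at the end of level $\theta$. A bundle entering step~(2) then has grain at most $4\theta b$. Its slope changes by at most $\theta$, so it enters step~(3) with grain at most $7\theta b$. If its leader is $i$, its width is $b_i$ or $\hat b_i(\theta/2)$. By Lemma~\ref{lem:target}(i), it either has the target width already, or has smaller width and smaller rank.

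\begin{lemma}\label{lem:merge}
Consider a group in step~(3) with target width $b$, whose bundles have thicknesses $a_k$ and widths $b_k$. In polynomial time, its planks can be packed into a bundle of width $b$ and slope $s_I$, led by one of the old leaders, with grain at most $8\theta b$ and mass at most
\[
\sum_{b_k=b}\bigl(a_kb_k+\theta b_k^2\bigr)+\sum_{b_k<b}\bigl((1+\gamma)a_kb_k+2^{16}\theta b_k^2/\gamma\bigr)+2\theta b^2.
\]
\end{lemma}

\begin{proof}
Bundle $k$ has the linear form $\varphi_k=x-s_Iy-t_kz$, where $t_k$ is the $t$-coordinate of its leader. All $t_k$ lie in an interval of length $\theta b$. Choose any of the leaders, and let $\varphi=x-s_Iy-tz$ be its form. On one plank, $\varphi$ varies by at most $7\theta b_k+\theta b\le8\theta b$. The value $\bar q$ of the new bundle does not depend on the chosen leader.

A bundle with $b_k=b$ already satisfies the first two conditions in~\eqref{eq:bundle}, and $\varphi$ varies on it by at most $a_k+\theta b$.

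A bundle with $b_k<b$ has rank less than $r(b)$. It therefore satisfies $0\le y-\bar q_kz\le\mu b_k$ with $\mu=1+r(b)\gamma$. Since dyadic intervals are nested, $0\le\bar q_k-\bar q<\gamma b$. In the coordinates
\[
\Bigl(\frac{x-s_Iy}{\theta b},\ \frac y{\mu b},\ z\Bigr),
\]
it lies in a rod of thickness $a_k/(\theta b)$ and width $w_k=b_k/b$, and its grain becomes at most $7w_k$. Apply Lemma~\ref{lem:rods} to all these rods and return to the original coordinates. The planks of bundle $k$ now satisfy $0\le\varphi_k\le\theta bH$ and $0\le y-\bar q_kz\le\mu b$. Hence the combined packing satisfies $0\le y-\bar qz\le(\mu+\gamma)b$, as~\eqref{eq:bundle} requires, and $\varphi$ varies on it by at most $\theta b(H+1)$.

Translate this packing and the bundles with $b_k=b$ along the $x$-axis so that their ranges of $\varphi$ are consecutive. Adding the lengths of the ranges, multiplying by $b$, and substituting the value of $H$ gives the bound on the mass.
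\end{proof}

\subsection{Bounding the cost}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We continue with a fixed height $c$ and scaled dimensions. Let $Z$ be the sum of $\theta b^2$ over all levels $\theta$ and all bundles produced at that level, where $b$ is the width of the bundle. A target cell of width $b$ has area $\theta b^2$ and gives rise to at most $1/\gamma$ groups. By Lemma~\ref{lem:target}(ii),
\[
Z\le\frac{h+1}\gamma\sum_I\area(\Omega_{I,c}).
\]
If plank $i$ is inserted at level $\theta$, then $\theta=1/N$ or $\theta b_i<2a_i$. In both cases $\theta b_i^2\le2a_ib_i+1/N$. Put $Z_0=\sum_i(2a_ib_i+1/N)$. The sum of $\theta b^2$ over all levels and all bundles entering step~(2) is then at most $2Z+Z_0$.

Give a bundle the potential $(1+\gamma)^{h-r(b)}ab$, which lies between its mass and three times its mass. Insertions add $O(Z_0)$ to the total potential. Retilting adds at most $3\theta b^2$ to the mass of a bundle. In Lemma~\ref{lem:merge}, the factor $1+\gamma$ applies only to bundles whose rank increases, so the potential absorbs it. All remaining terms add up to $O((Z+Z_0)/\gamma)$. The final bundles are produced at level $1$, so their values $b^2$ sum to at most $Z$. Since $1/\gamma=O(h)$, we obtain
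\begin{equation}\label{eq:final}
\sum_{\text{final bundles}}(a+b)b=O\Bigl(h^3\sum_I\area(\Omega_{I,c})+hZ_0\Bigr).
\end{equation}

Retilt every final bundle to slope $0$. It then lies in a rod of thickness $a+3b$ and width $2b$, and its grain is at most $11b$. Each needle of height $c$, scaled in the same way, also lies in such a rod with the same bound on the grain. After halving the $x$- and $y$-coordinates, we can apply Lemma~\ref{lem:rods} to all these rods, with $1$ in place of $\gamma$. The directions of the rods lie in $[-1,1]^2$. Undoing the halving thus gives a packing in a box of size $(2H_c+2)\times4\times1$, where
\[
H_c=O\Bigl(1+\sum(a+b)b\Bigr)
\]
and the sum runs over the final bundles and the needles. Every plank has $x$-extent at most $3$. Grouping the planks by the integer part of their least $x$-coordinate therefore distributes them into $O(H_c)$ cubes of side $4$. In the original scale, these cubes have side $4c$.

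We now add the volumes $O(c^3H_c)$ over all heights. The terms $c^3$ form a geometric series. In the original dimensions, the needles contribute $\sum(a_i+b_i)b_ic_i\le2n/N^2$. By~\eqref{eq:final} and $n\le N$, the bundles contribute $O(h^3S+h\sum_i\vol(P_i)+h)$. Finally, place the cubes in order of decreasing size into dyadic subcubes of cubes of side $4$. All the large cubes except the last are filled completely, which proves the bound.

For each of at most $n$ heights there are $L+1$ levels, each with at most $n$ bundles. The running time is therefore polynomial.
\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If the normalized planks $P_1,\dots,P_n$ can be packed in the unit cube, then $S=O(L^3)$.
\end{theorem}

Fix such a packing. We use the original dimensions again and consider the wide planks of all heights together.

\paragraph{Auxiliary bodies.}
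Following~\cite{AAB}, we thicken the middle part of each plank. For a wide plank $i$ and a level $\theta$, define, in coordinates with origin at the centre of the placed plank,
\[
Q_i^\theta=\{|z|<c_i/2,\quad |y-q_iz|<b_i/4,\quad |x-v_iz-s_i(y-q_iz)|<\theta b_i/2\}.
\]
For a slope interval $I$ of level $\theta$, let $E_I$ be the union of the $Q_i^\theta$ with $s_i\in I$. All these sets lie in $[-\frac12,\frac32]\times[0,1]^2$.

\begin{lemma}\label{lem:overlap}
Every point lies in at most $62L+36$ of the sets $E_I$, counted over all levels. Consequently, $\sum_I\vol(E_I)=O(L)$.
\end{lemma}

\begin{proof}
Fix a point $o$ and consider only the wide planks with $o\in Q_i^1$. We may assume that there is at least one. Let $\theta_i$ be the least level with $o\in Q_i^{\theta_i}$, and put $\tau_i=\theta_ib_i$. This is a power of two between $N^{-2}$ and $1$.

In the horizontal plane through $o$, the interior of $P_i$ contains a piece of the centre line of its cross-section. This piece has $dx/dy=s_i$, covers all $y$ with $|y-y_o|\le b_i/4$, and has $x$-distance less than $\tau_i/2$ from $o$ at $y=y_o$. The pieces of two different planks do not meet, so $|s_i-s_j|\min\{b_i,b_j\}/4\le(\tau_i+\tau_j)/2$. Hence, for all $i$ and $j$,
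\begin{equation}\label{eq:slopes}
|s_i-s_j|\le\frac{4\max\{\tau_i,\tau_j\}}{\min\{b_i,b_j\}}.
\end{equation}

Let $\mathcal T$ be the set of powers of two between $\min_j\tau_j$ and $1$, so that $|\mathcal T|\le2L+1$. For $\tau\in\mathcal T$, choose a widest plank $j$ with $\tau_j\le\tau$, and put $\sigma(\tau)=s_j$ and $\rho(\tau)=\tau/b_j$. The chosen width does not decrease as $\tau$ grows. Together with~\eqref{eq:slopes}, this gives, for $\tau<1$,
\begin{equation}\label{eq:steps}
\rho(2\tau)\le2\rho(\tau),\qquad|\sigma(2\tau)-\sigma(\tau)|\le8\rho(\tau).
\end{equation}

Suppose that $o\in E_I$, where $I$ has level $\theta$. Then $s_i\in I$ and $\theta_i\le\theta$ for some $i$. Take $\tau=\theta b_i\in\mathcal T$. Since $\tau_i\le\tau$, the plank chosen for $\tau$ is at least as wide as plank $i$. Thus $\rho(\tau)\le\theta$, and~\eqref{eq:slopes} gives $|s_i-\sigma(\tau)|\le4\theta$. So $I$ contains a point within distance $4\theta$ of some $\sigma(\tau)$ with $\rho(\tau)\le\theta$.

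A \emph{$\theta$-run} is a maximal sequence of consecutive elements of $\mathcal T$ on which $\rho\le\theta$. By~\eqref{eq:steps}, the values of $\sigma$ on a run lie in an interval of length $8\sum\rho(\tau)$, with the sum taken over the run. The run therefore accounts for at most $10+8\sum\rho(\tau)/\theta$ slope intervals of level $\theta$.

If a $\theta$-run ends at $\tau<1$, then $\rho(\tau)\le\theta<\rho(2\tau)\le2\rho(\tau)$. These numbers are powers of two, so $\theta=\rho(\tau)$. Each $\tau<1$ therefore ends at most one run over all levels, and $\tau=1$ ends at most $L+1$ runs. There are thus at most $3L+2$ runs in total. Moreover, $\sum_{\theta\ge\rho(\tau)}\rho(\tau)/\theta\le2$ for every $\tau$. The number of intervals $I$ with $o\in E_I$ is at most $10(3L+2)+16(2L+1)=62L+36$.
\end{proof}

\paragraph{Finding tubes.}
Let $\widetilde R_i^I$ be the rectangle $R_i^I$ shrunk by a factor $4$ about its centre. In $(v,q)$-coordinates it lies in $[-2,2]^2$. Put $\delta=N^{-3}$.

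\begin{lemma}\label{lem:segments}
Let $I$ have level $\theta$, and let $i$ be a wide plank with $s_i\in I$. For every direction $(v,q)$ in $\widetilde R_i^I$, the body $Q_i^\theta$ contains the $\delta$-neighbourhood of a segment that is parallel to $(v,q,1)$ and has $z$-extent $c_i/2$.
\end{lemma}

\begin{proof}
With the origin at the centre of the plank, take the segment $\{z(v,q,1):|z|\le c_i/4\}$. On it, $|y-q_iz|=|z|\,|q-q_i|\le b_i/16$ and
\[
|x-v_iz-s_i(y-q_iz)|=|z|\,\bigl|t-t_i-(s_i-s_I)(q-q_i)\bigr|
\le\frac{c_i}4\Bigl(\frac{3\theta b_i}{4c_i}+\frac{\theta b_i}{4c_i}\Bigr)=\frac{\theta b_i}4.
\]
So each of the three inequalities defining $Q_i^\theta$ holds with slack at least $N^{-2}/4>3\delta$. The three linear forms have gradients of norm less than $3$, and the claim follows.
\end{proof}

\subsection{The volume bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix $I$. Define $\widetilde\Omega_{I,c}$ like $\Omega_{I,c}$, but from the shrunk rectangles. The rectangles forming $\Omega_{I,c}$ are homothetic. Choosing greedily by size gives a disjoint subfamily whose threefold enlargements cover $\Omega_{I,c}$. Hence
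\[
\area(\Omega_{I,c})\le9\cdot16\,\area(\widetilde\Omega_{I,c}).
\]
For a direction $\omega$, let $\ell_I(\omega)$ be the largest $c/2$ with $\omega\in\widetilde\Omega_{I,c}$, or $0$ if there is none. The heights are powers of two, so the values $c^3$ with $\omega\in\widetilde\Omega_{I,c}$ sum to at most $10\ell_I(\omega)^3$. By Lemma~\ref{lem:segments}, Theorem~\ref{thm:tubes} applies to $E_I$ and $\ell_I$. It gives
\[
\sum_cc^3\area(\Omega_{I,c})\le1440\int\ell_I(\omega)^3\,d\omega=O(L^2\vol(E_I)).
\]
Summing over $I$ and using Lemma~\ref{lem:overlap} yields $S=O(L^3)$.
\end{proof}

\section{Reduction to planks}

\subsection{Enclosing each object}

\begin{lemma}\label{lem:enclose}
For a convex polyhedron $K$, we can find in polynomial time a permutation of the coordinates and, in the permuted coordinates, a plank $P\supseteq K$ that lies in a translate of $2^{11}K$. Its width and height are powers of two, and it satisfies $0<a\le b\le c$ and $|s|,|v|,|q|\le1$.
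\end{lemma}

\begin{proof}
Choose vertices $p_0,\dots,p_3$ of $K$ that span a tetrahedron of maximum volume, and translate $p_0$ to the origin. By maximality, $K$ lies in $F=\{\sum_{j=1}^3\lambda_jp_j:|\lambda_j|\le1\}$. The set $F$ lies in $\{\sum\lambda_jp_j:\lambda_j\ge-1,\ \sum\lambda_j\le3\}$, and hence in a translate of $6K$.

We apply Gaussian elimination with complete pivoting to the matrix whose columns are the edges of $F$. Permute rows and columns to bring an entry of largest absolute value to position $(3,3)$. Clear the rest of row~$3$ by subtracting multiples of column~$3$. Then do the same in the upper left $2\times2$ block. The multipliers have absolute value at most $1$, so the largest entry at most doubles in each round. The final columns are
\[
d_1(1,0,0),\qquad d_2(s,1,0),\qquad d_3(v,q,1),
\]
with $|s|,|v|,|q|\le1$ and $0<|d_1|\le2|d_2|\le4|d_3|$. The two elimination matrices have $\ell_\infty$ operator norms at most $3$ and $2$, and so do their inverses. The centred parallelepiped $F'$ with these edges therefore satisfies $F\subseteq6F'$ and $F'\subseteq6F$.

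Put $a=6|d_1|$, and obtain $b$ and $c$ by rounding $12|d_2|$ and $24|d_3|$ up to powers of two. Then $a\le b\le c$, and the centred plank with these parameters satisfies
\[
F\subseteq6F'\subseteq P\subseteq48F'\subseteq288F.
\]
Since $288\cdot6<2^{11}$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We guess the container as in~\cite{AAB}. Let $W_r$ be the largest extent of an input polyhedron in coordinate $r\in\{x,y,z\}$. Placing the bounding boxes in a row shows that $\OPT\le nW_xW_yW_z$. Side $r$ of an optimal box is at least $W_r$, and hence at most $nW_r$. We try all $O(\log^3n)$ boxes whose side $r$ has the form $2^jW_r$ with $0\le j\le\lceil\log_2n\rceil$. One of them, the \emph{good} candidate, contains an optimal box and has volume at most $8\OPT$.

For each candidate, scale the coordinates so that it becomes a cube of side $2^{-11}$. Enclose the polyhedra by Lemma~\ref{lem:enclose}, and divide them into at most six families according to the coordinate permutation. Each plank fits in the unit cube, so it is normalized in the coordinates of its family. Apply Theorem~\ref{thm:upper} to each family, place all the resulting cubes in a row, and undo the scaling. Return the smallest box found. This takes polynomial time and always gives a packing.

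For the good candidate, the scaled polyhedra can be packed in the cube of side $2^{-11}$. Enlarging that packing by $2^{11}$ makes room for each plank inside its enlarged polyhedron. Thus every family can be packed in the unit cube. Its total volume is at most $1$, and its direction cost is $O(L^3)$ by Theorem~\ref{thm:lower}. The row of cubes therefore has volume $O(h^3L^3)$. Undoing the scaling multiplies volumes by $O(\OPT)$, so the returned box has volume $O((\log n\log\log n)^3)\cdot\OPT$. \qed

\section{Bin packing and strip packing}

\begin{proof}[Proof of Corollary~\ref{cor:bin}]
Theorem~3 of~\cite{AAB} turns any polynomial-time $\alpha$-approximation for the minimum-volume box into polynomial-time algorithms for bin packing and strip packing. For polyhedra with coordinate widths at most $1-\delta$, their ratios are $O(\alpha/\delta^3)$ and $O(\alpha/\delta^2)$, respectively. Apply it to Theorem~\ref{thm:main}.
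\end{proof}

\section{Concluding remarks}

Two of the three logarithms in our ratio come from Theorem~\ref{thm:tubes}, which is optimal for general families of tubes. The third comes from Lemma~\ref{lem:overlap}, whose pointwise bound is also optimal: the centre of a wide plank lies in a set $E_I$ at every level. A ratio below $\log^3n$ by this route would have to use more about packings than these two statements do. The factor $(\log\log n)^3$ comes from the algorithm alone, and we do not know whether it can be removed from Theorem~\ref{thm:upper}.

\begin{thebibliography}{99}\small
\bibitem{AAB} A.~Aamand, M.~Abrahamsen, and S.~Bartlmae. Polylogarithmic approximation for packing convex polyhedra. arXiv:2611.26352, 2026.
\bibitem{Al1} S.~Alesker. Non-commutative linear algebra and plurisubharmonic functions of quaternionic variables. \emph{Bull. Sci. Math.} 127:1--35, 2003.
\bibitem{Al2} S.~Alesker. Quaternionic Monge--Amp\`ere equations. \emph{J. Geom. Anal.} 13:205--238, 2003.
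\bibitem{ABK} H.~Alt, M.~de Berg, and C.~Knauer. Approximating minimum-area rectangular and convex containers for packing convex polygons. \emph{J. Comput. Geom.} 8(1), 2017. Corrigendum, 2020.
\bibitem{ACCPS} H.~Alt, S.~Cabello, O.~Cheong, J.~Park, and N.~Seiferth. Packing $d$-dimensional balls into a $d+1$-dimensional container. arXiv:2110.12711.
\bibitem{AS} H.~Alt and N.~Scharf. Approximating smallest containers for packing three-dimensional convex objects. \emph{Int. J. Comput. Geom. Appl.} 28(2), 2018.
\bibitem{Altaf} I.~Altaf. On the measure of neighborhoods of Kakeya and truncated Nikodym sets. arXiv:2611.30622, 2026.
\bibitem{Bentley} J.~L.~Bentley. Multidimensional binary search trees used for associative searching. \emph{Commun. ACM} 18(9):509--517, 1975.
\bibitem{Blocki} Z.~B\l ocki. Estimates for the complex Monge--Amp\`ere operator. \emph{Bull. Polish Acad. Sci. Math.} 41:151--157, 1993.
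\bibitem{Lu} P.~Lu. Mixed-norm estimates for directional operators and rough singular integrals with variable kernels. arXiv:2612.46930.
\bibitem{OpenAI} OpenAI. Local smoothing for the Euclidean wave equation. Preprint, 25 October 2026.
\bibitem{WZ} H.~Wang and J.~Zahl. Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions. arXiv:2502.17655, 2025.
\bibitem{XWang} X.~Wang. OpenAI's proof of the local smoothing conjecture: A harmonic analytic perspective. arXiv:2611.30274, 2026.
\end{thebibliography}

\appendix
\section{The tube estimate}\label{app}

We prove Theorem~\ref{thm:tubes} by constructing a function on $\HH^3$ that is very negative near the segments. Subharmonicity carries this negativity to a subspace on which the directions appear as points. Integration by parts then bounds the function on that subspace in terms of $\vol(E)$.

\subsection{Quaternionic Hessians}

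Write a point of $\HH^3=\R^{12}$ as $X=(X_1,X_2,X_3)$ with $X_k=\sum_{a=0}^3x_{ka}e_a$, where $(e_0,\dots,e_3)=(1,\mathbf i,\mathbf j,\mathbf k)$. We also write $X=\xi+w\mathbf j$ with $\xi,w\in\C^3$. The \emph{quaternionic Hessian} of a smooth real function $u$ is the self-adjoint $3\times3$ matrix
\[
(\Hess u)_{kl}=\sum_{a,b}e_a\bar e_b\,\frac{\partial^2u}{\partial x_{ka}\partial x_{lb}}.
\]
We call $u$ \emph{plurisubharmonic} if $\Hess u$ is positive semidefinite everywhere. The following facts are direct computations.
\begin{enumerate}[(a)]
\item $\Hess u$ is a linear function of the real Hessian, and this function maps $\eta\eta^{\mathsf T}$, $\eta\in\R^{12}$, to the quaternionic matrix $\eta\eta^*$. In particular, it preserves positive semidefiniteness.
\item For $d\in\R^3$, the Laplacian of $T\mapsto u(X+dT)$ on $\HH=\R^4$ is $d^{\mathsf T}(\Hess u)d$. The trace of $\Hess u$ is $\Delta u$.
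\item If $u$ depends only on $w$, then $(\Hess u)_{kl}=4\,\partial^2u/\partial\bar w_k\partial w_l$. Also, $\Hess(|\xi-\xi_0|^2-|w|^2)=0$.
\item If $u$ depends only on $X_k$, then $\Hess u$ has $\Delta u$ in position $(k,k)$ and zeros elsewhere.
\end{enumerate}

A self-adjoint quaternionic matrix is unitarily diagonalizable with real eigenvalues. Their product, the \emph{Moore determinant} $\det$, is a real cubic form on the space of such $3\times3$ matrices, and it agrees with the usual determinant on complex Hermitian matrices~\cite{Al1}. Let $D$ be the symmetric trilinear form with $D(A,A,A)=\det A$.

The cubic polynomial $\det(\sum_{j=1}^3\lambda_j\eta_j\eta_j^*)$ vanishes whenever some $\lambda_j$ is zero, because the matrix then has rank at most two. It therefore equals $6\lambda_1\lambda_2\lambda_3D(\eta_1\eta_1^*,\eta_2\eta_2^*,\eta_3\eta_3^*)$. This value of $D$ is thus nonnegative, and it is zero if two of the $\eta_j$ coincide. By linearity, $D$ is nonnegative on positive semidefinite matrices, and $\det$ is monotone on them. We abbreviate $D(\Hess u_1,\Hess u_2,\Hess u_3)$ to $D[u_1,u_2,u_3]$.

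Let $B$ be the open ball of radius $100$ about the origin in $\HH^3$. We use the following existence theorem.

\begin{theorem}[Alesker~\cite{Al2}]\label{thm:alesker}
For every positive $f\in C^\infty(\bar B)$, there is a plurisubharmonic $u\in C^\infty(\bar B)$ with $\det\Hess u=f$ in $B$ and $u=0$ on $\partial B$.
\end{theorem}

By~(b) and the maximum principle, $u\le0$. The next lemma is the quaternionic form of an inequality of B\l ocki~\cite{Blocki}.

\begin{lemma}\label{lem:parts}
Let $u,\phi,\psi_1,\psi_2\in C^\infty(\bar B)$ be plurisubharmonic, with $u=0$ on $\partial B$ and $\phi\le0$. For $p\in\{1,2,3\}$,
\[
\int_B(-u)^pD[\phi,\psi_1,\psi_2]\le p\int_B(-\phi)(-u)^{p-1}D[u,\psi_1,\psi_2].
\]
\end{lemma}

\begin{proof}
Write $\mathcal Lg=D[g,\psi_1,\psi_2]=\operatorname{tr}(A\nabla^2g)$, where $A$ is a field of real symmetric $12\times12$ matrices. Since $\eta^{\mathsf T}A\eta=D(\eta\eta^*,\Hess\psi_1,\Hess\psi_2)$, the field $A$ is positive semidefinite.

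We claim that $\operatorname{div}A=0$. The divergence is a bilinear differential expression in $\psi_1,\psi_2$ with constant coefficients, so it suffices to test it on $\psi_j=e^{\langle\eta_j,X\rangle}$. In that case $A=e^{\langle\eta_1+\eta_2,X\rangle}A_0$, where $A_0$ is positive semidefinite and $\eta_j^{\mathsf T}A_0\eta_j=0$ for $j=1,2$. Hence $A_0(\eta_1+\eta_2)=0$, which proves the claim.

Take $g=(-u)^p$. On $\partial B$ we have $g=0$ and $\nabla g=-|\nabla g|\nu$, where $\nu$ is the outer unit normal. Green's identity gives
\[
\int_B(g\mathcal L\phi-\phi\mathcal Lg)=\int_{\partial B}\phi\,|\nabla g|\,\nu^{\mathsf T}A\nu\le0.
\]
By the chain rule, $\mathcal Lg\ge-p(-u)^{p-1}\mathcal Lu$. Multiplying this by $\phi\le0$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tubes}}

We may assume that $\vol(E)>0$, since otherwise $\ell=0$. All constants below are absolute.

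\paragraph{Turning directions into points.}
Translate $E$ into $[-2,2]^2\times[1,5]$. Let $F$ be its image under the involution $(x,y,z)\mapsto(x/z,y/z,1/z)$. Then $F\subseteq[-2,2]^2\times[\frac15,1]$, and $0<\vol(F)\le\vol(E)$ because the Jacobian has absolute value $z^{-4}$.

The segment for the direction $\omega=(v,q)$ lies on a line $z\mapsto(g_\omega+z\omega,z)$ with $g_\omega\in[-12,12]^2$. Its image is
\[
\Gamma_\omega=\{(\omega,0)+t\,d_\omega:t\in J_\omega\},\qquad d_\omega=(g_\omega,1),
\]
where $|d_\omega|\le17$ and $J_\omega\subseteq[\frac15,1]$ is an interval of length at least $\ell(\omega)/25$. The involution is Lipschitz on $[-3,3]^2\times[\frac1{10},2]$. So, for a suitable constant $C_0\ge100$ and $r=\delta/C_0$, the set $F$ contains the open $2r$-neighbourhood of every $\Gamma_\omega$. Put
\[
\varepsilon=r^2,\qquad M=\ln\frac{r^2}{4\varepsilon^2}.
\]
Then $M\ge9$, and both $M$ and $\ln(1/\varepsilon)$ are $\Theta(\log(1/\delta))$.

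\paragraph{The potential.}
Let $\chi_1$ be the convolution of $\mathbf 1_F$ with a smooth probability density supported in the open $r$-ball of $\R^3$. It equals $1$ within distance $r$ of each $\Gamma_\omega$, vanishes where the third coordinate is below $1/6$, and has integral $\vol(F)$. Let $\chi_2\colon\R^3\to[0,1]$ be smooth, equal to $1$ on the ball of radius $19$, and zero outside the ball of radius $20$.

For $\lambda(w)=\ln(1+|w|^2/\varepsilon^2)$, fact~(c) gives
\[
\kappa(w):=\det\Hess\lambda=\frac{64\varepsilon^2}{(|w|^2+\varepsilon^2)^4}.
\]
The integral of $\kappa$ over $\C^3$ is finite and does not depend on $\varepsilon$. Let $u$ be given by Theorem~\ref{thm:alesker} for
\[
f=2\chi_1(\operatorname{Re}\xi)\,\chi_2(\operatorname{Im}\xi)\,\kappa(w)+\vol(F).
\]
The first term vanishes unless $|X_3|\ge1/6$, and $|X_3|^{-2}$ is integrable on $B$. Hence
\begin{equation}\label{eq:mass}
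\int_B\frac f{|X_3|^2}=O(\vol(F)).
\end{equation}

\paragraph{The potential near the segments.}
We claim that
\begin{equation}\label{eq:dip}
u(\xi_0+w\mathbf j)\le-M/2\qquad\text{if }\operatorname{Re}\xi_0\in\Gamma_\omega,\quad|\operatorname{Im}\xi_0|\le18,\quad|w|\le\varepsilon.
\end{equation}
On $U=\{|\xi-\xi_0|\le r,\ |w|\le r/2\}\subset B$ we have $f>\kappa$. Consider the barrier
\[
\beta=\lambda(w)+\frac M{r^2}\bigl(|\xi-\xi_0|^2-|w|^2\bigr)-\frac{3M}4.
\]
Where $|w|=r/2$, we have $\beta\ge M-M/4-3M/4=0$. Where $|\xi-\xi_0|=r$, we have $\beta\ge3M/4-3M/4=0$. Thus $u\le\beta$ on $\partial U$.

If $u-\beta$ had a maximum in the interior of $U$, then $\Hess\beta-\Hess u$ would be positive semidefinite there, by~(a). Since $\Hess\beta=\Hess\lambda$ by~(c), this would give $f=\det\Hess u\le\kappa$, a contradiction. So $u\le\beta$ on $U$. At the point in~\eqref{eq:dip}, we have $\beta\le\ln2-3M/4\le-M/2$, which proves the claim.

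\paragraph{Propagation along a line.}
Fix $\omega$ with $\ell(\omega)>0$. Let $\mathcal Y_\omega$ be the set of points $Y=\xi'+w'\mathbf j\in\HH^2$ with $\operatorname{Re}\xi'=\omega$, $|\operatorname{Im}\xi'|\le1$, and $|w'|\le\varepsilon/2$. We show that, for a constant $c_1>0$,
\begin{equation}\label{eq:prop}
-u(Y,0)\ge c_1\ell(\omega)\qquad\text{for all }Y\in\mathcal Y_\omega.
\end{equation}
The function $\psi(T)=u((Y,0)+d_\omega T)$ is defined and nonpositive for $T\in\HH$ with $|T|\le4$. It is subharmonic by~(b). By~\eqref{eq:dip} and $|d_\omega|\le17$, it is at most $-M/2$ on
\[
A=\{\zeta+\zeta'\mathbf j:\ \zeta,\zeta'\in\C,\ \operatorname{Re}\zeta\in J_\omega,\ |\operatorname{Im}\zeta|\le1,\ |\zeta'|\le\varepsilon/34\}\subset\{\tfrac15\le|T|\le\tfrac32\}.
\]
Let $\mu$ be the uniform measure on $A$ with total mass $|J_\omega|$, and put $W(T)=\int|T-T'|^{-2}\,d\mu(T')$. This function is continuous, and it is harmonic outside $A$. A ball of radius $\rho$ has $\mu$-measure $O(\min\{\rho^4/\varepsilon^2,\rho^2,1\})$. Integrating this bound against $2\rho^{-3}\,d\rho$ gives $W\le C_1M$ for a constant $C_1$. Moreover, $W\le\frac4{25}|J_\omega|$ on $|T|=4$, and $W(0)\ge\frac49|J_\omega|$.

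The function
\[
\psi+\frac{W-\frac4{25}|J_\omega|}{2C_1}
\]
is therefore nonpositive on $A$ and on the sphere $|T|=4$, and it is subharmonic in between. By the maximum principle, it is nonpositive at $T=0$. Thus $-\psi(0)\ge(\frac49-\frac4{25})|J_\omega|/(2C_1)$, which proves~\eqref{eq:prop}.

\paragraph{Integration by parts.}
For $k=1,2$ and $\sigma>0$, put
\[
\phi_k=\ln\frac{|w_k|^2+\varepsilon^2}{2\cdot10^4},\qquad G=-\frac1{|X_3|^2+\sigma^2}.
\]
These functions are negative on $\bar B$, and $|\phi_k|=O(M)$ there. Their Laplacians are
\[
\Delta\phi_k=\frac{4\varepsilon^2}{(|w_k|^2+\varepsilon^2)^2},\qquad\Delta G=\frac{8\sigma^2}{(|X_3|^2+\sigma^2)^3}.
\]
By~(d), all three are plurisubharmonic, and $D[\phi_1,\phi_2,G]=\frac16\Delta\phi_1\Delta\phi_2\Delta G$. Three applications of Lemma~\ref{lem:parts} give
\begin{align*}
\int_B(-u)^3D[\phi_1,\phi_2,G]
&\le O(M)\int_B(-u)^2D[u,\phi_2,G]\\
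&\le O(M^2)\int_B(-u)D[u,u,G]\\
&\le O(M^2)\int_B(-G)f.
\end{align*}
By~\eqref{eq:mass}, this is $O(M^2\vol(F))$, uniformly in $\sigma$.

As $\sigma\to0$, the measure $\Delta G\,dX_3$ on $\HH$ converges weakly to a point mass of positive constant weight at $0$. Restricting the nonnegative integrand to $|(X_1,X_2)|\le4$ and passing to the limit, we obtain
\[
\int_{Y\in\HH^2,\ |Y|\le4}(-u(Y,0))^3\,\Delta\phi_1\Delta\phi_2\,dY=O(M^2\vol(F)).
\]
The sets $\mathcal Y_\omega$ lie in this domain. Each has six-dimensional volume $\Theta(\varepsilon^4)$, and $\Delta\phi_1\Delta\phi_2\ge\varepsilon^{-4}$ on it. By~\eqref{eq:prop} and Fubini's theorem, the left-hand side is at least a positive constant times $\int\ell(\omega)^3\,d\omega$. Since $M=O(\log(1/\delta))$ and $\vol(F)\le\vol(E)$, Theorem~\ref{thm:tubes} follows. \qed

\end{document}
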